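# On the Suppression of the Charge Density Wave by Pairing and Frustration in Doped C$_{60}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study doped C$_{60}$ in the mean-field model of an intramolecular attraction and a screened intersite repulsion on the face-centered-cubic lattice. We prove that the charge susceptibility at the X point is at most two thirds of the pair susceptibility plus one third of the uniform one. This holds for every cubic band, with any number of orbitals, at any filling, in both the normal and the superconducting state. A three-orbital band attains the bound at every coupling. Combined with metallic screening, the bound removes the charge density wave instability whenever the coupling constant $\lambda$ exceeds $0.184$. For $\lambda>0.306$ we also exclude a first-order transition to any state with alternating planes. The earlier screening argument covered one band at weak coupling and left a mixed state open at stronger coupling. We find instead that the instability requires weak coupling.

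---

The alkali fullerides A$_3$C$_{60}$ superconduct at temperatures up to about 40 K [1]. Much higher values were once reported for hole-doped C$_{60}$ [2]. Those reports were retracted, and we use them only as a source of trial parameters. The theoretical question they prompted remains: as the intramolecular attraction $U$ grows, must a charge density wave (CDW) intervene? Zhang, Ogata and Rice [3] raised this possibility. Sarker [4] showed that on the face-centered-cubic (FCC) lattice a CDW promoted by intersite repulsion can coexist with s-wave superconductivity. He then found [5] that metallic screening limits the effect of the repulsion. For one nearest-neighbor band of width $W$ at half filling, his limit guarantees a stable metal when $U/W<0.29$. He proposed the mixed state for $U/W\approx0.33$.

That comparison uses the susceptibility of the unpaired metal at zero temperature. The actual system is either paired or above $T_c$, and in both cases its pair susceptibility is bounded. We turn this into a bound on the CDW. Our starting point is due to Bach, Lieb and Solovej [6], who used the square of the Bogoliubov Hamiltonian and concavity to show that a uniform state is optimal without intersite repulsion. That result gives no margin against a repulsion. Related Cauchy–Schwarz bounds on susceptibilities, saturated by perfect nesting, appear in Ref. [7]. Frustration has been studied numerically for local pairs on the FCC lattice [8] and for phonon models on the triangular lattice [9]. To our knowledge, the margin that frustration guarantees for an arbitrary band has not been determined.

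We label the molecules by integer triples $x$ with even sum, in a periodic cube of $L$ sites. Each has $d$ orbitals; $d=3$ and $d=5$ correspond to the conduction and valence bands of C$_{60}$. The hopping operator $\epsilon$ is real, translation invariant and not a constant. We assume only that it is symmetric under the threefold rotation about a cube diagonal, which may mix the orbitals. The three X points correspond to the sign patterns $\sigma^{(\alpha)}_x=(-1)^{x_\alpha}$, and we write $\sigma=\sigma^{(3)}$.

Let $n_x$ and $p_x$ be the density and the on-site singlet amplitude, averaged over orbitals. The mean-field free energy per site and orbital is

$$
f=f_{\rm band}-\frac1L\sum_x\Big(g|p_x|^2+\frac U4n_x^2\Big)+\frac1{2L}\sum_{x\ne y}V(x-y)\,n_xn_y, \tag{1}
$$

where $f_{\rm band}$ contains the hopping energy and the entropy. As in the CDW criterion of Ref. [5], $V$ enters at the Hartree level. That model has $d=1$ and $g=U$. We keep the pairing strength $g>0$ separate so that a weakening of the pairing can be examined.

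By a two-sublattice state we mean any state in which $n_x$ and $p_x$ depend only on $\sigma_x$. For $n_x=n+n_1\sigma_x$, the density terms of (1) equal a constant minus $Kn_1^2/4$, with

$$
K=U+2V_X,\qquad V_X=-\sum_{x\neq0}\sigma_xV(x).
$$

We fix $0<n<2$ and take $K>0$, since a smaller $K$ only disfavors the CDW.

Consider first the uniform state. Put $\xi=\epsilon-\mu$, with the uniform Hartree shift absorbed in $\mu$, and define

$$
\langle A\rangle=\frac{T}{Ld}\sum_\omega{\rm Tr}\,A,\qquad R_s=\frac1{\omega^2+\xi^2+s},
$$

where $\omega$ runs over the fermionic Matsubara frequencies. Our bounds are uniform in $L$, and $T=0$ is reached as a limit. The squared gap $s_0$ minimizes the strictly convex function

$$
F(s)=s/g-\big\langle\ln[1+(\xi^2+s)/\omega^2]\big\rangle,\qquad s\ge0 .
$$

We choose $\mu$ so that this state has density $n$, call its free energy $f_0$, and write $R=R_{s_0}$. The pair susceptibility $\Pi=\langle R\rangle$ obeys

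$$
\Pi\le1/g, \tag{2}
$$

with equality when $s_0>0$. The inequality is strict above $T_c$.

Under the shifts $\xi\to\xi+\phi$ and $s_0\to s_0+2v$, the second-order terms of $F$ are $-\Pi\phi^2+2\langle(\phi\xi+v)^2R^2\rangle$. The gap can relax only if $s_0>0$. The uniform susceptibility $\chi_0=\frac12\partial n/\partial\mu$ is therefore

$$
\chi_0=\Pi-m,\qquad m=2\min_b\big\langle(\xi-b)^2R^2\big\rangle, \tag{3}
$$

with $b$ fixed at zero when $s_0=0$. We define $\lambda=g\chi_0$. For $b=0$, the right side of the first equation is

$$
\int d\xi\,\rho(\xi)\,\partial_\xi\!\left[\frac{\xi}{2E}\tanh\frac E{2T}\right],\qquad E^2=\xi^2+s_0 .
$$

This is a normalized average of the density of states $\rho$ per spin and orbital. Hence $0<\lambda<1$. At weak coupling and for smooth $\rho$, $\lambda$ is the BCS constant $g\rho(\epsilon_F)$.

Let $\chi_X$ be the static response per spin and orbital to a potential $\phi\sigma_x$, with the pair field allowed to relax. Above $T_c$ it is the Lindhard function. The uniform state is stable against a small CDW when $K\chi_X<1$. We prove three statements.

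**(i)** *For every band, density and temperature $T\neq T_c$,*

$$
\chi_X\le\tfrac23\Pi+\tfrac13\chi_0 . \tag{4}
$$

*In particular, there is no CDW instability at X if $K<3g/(2+\lambda)$.*

**(ii)** *At every temperature, every two-sublattice state of mean density $n$ satisfies*

$$
f-f_0\ge\tfrac14Kn_1^2\Big[1-K\Big(\tfrac{10}{13}\Pi+\tfrac3{13}\chi_0\Big)\Big]. \tag{5}
$$

*In particular, if $K<13g/(10+3\lambda)$, every such CDW has a higher free energy than the uniform state, whether or not it is superconducting.*

**(iii)** *There is a cubic nearest-neighbor band for which (4) is an equality at half filling, for all $g$ and all $T\ne T_c$.*

The conditions on $K$ follow from (2). At weak coupling, (4) says that at most two thirds of a cubic Fermi surface can be nested by an X wavevector.

We begin with a lower bound that requires no expansion in the fields. Given a two-sublattice state, put $\phi=-Kn_1/2$ and $\Delta_x=-gp_x$. After a global phase rotation, $\Delta_x=\Delta_1-i\Delta_2+\delta\sigma_x$ with $\Delta_1,\Delta_2,\delta$ real. Then

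$$
-Kn_1^2/4=\phi^2/K+\phi n_1,\qquad -g|p_x|^2=|\Delta_x|^2/g+2\,{\rm Re}\,\Delta_x^*p_x .
$$

The terms linear in $n_1$ and $p_x$ combine with the hopping into the Bogoliubov Hamiltonian

$$
\mathcal H=(\xi+\phi\sigma)\tau_3+(\Delta_1+\delta\sigma)\tau_1+\Delta_2\tau_2 ,
$$

where the $\tau_i$ are Nambu matrices. The Gibbs variational principle gives $f-f_0\ge\Omega-F(s_0)$, where

$$
\Omega=\frac{\phi^2}K+\frac{\Delta_1^2+\Delta_2^2+\delta^2}g-\frac12\big\langle\ln(1+\mathcal H^2/\omega^2)\big\rangle . \tag{6}
$$

Here the trace includes the Nambu index. For general fields the two identities above become upper bounds on their left sides. So, conversely, the Gibbs state of any such $\mathcal H$ has $f-f_0\le\Omega-F(s_0)$, provided its density is $n$.

Define

$$
s=\phi^2+\delta^2+\Delta_1^2+\Delta_2^2,\qquad u=\Delta_1\delta,\qquad \zeta=\phi\xi+u ,
$$

and note that $s\ge\phi^2+2|u|$. Squaring $\mathcal H$ gives

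$$
\omega^2+\mathcal H^2=R_s^{-1}+Y,\qquad Y=\{\zeta,\sigma\}+\delta\,[\xi,\sigma]\,\tau_3\tau_1 .
$$

Put $Z=R_s^{1/2}YR_s^{1/2}$, so that $1+Z>0$. A translation that exchanges the two sets of planes sends $Z$ to $-Z$. The spectrum of $Z$ is therefore symmetric and lies in $(-1,1)$. With $\nu=1/g-1/K$ we obtain

$$
\Omega=F(s)-\nu\phi^2-\tfrac14\big\langle\ln(1-Z^2)\big\rangle\ \ge\ F(s)-\nu\phi^2+\tfrac14\langle Z^2\rangle . \tag{7}
$$

To bound $Z^2$, work in an eigenbasis of $\xi$ and let $R_i$ denote the eigenvalues of $R_s$. With $\eta=\delta\xi-\phi\Delta_1$,

$$
{\rm Tr}\,Z^2=2\sum_{ij}|\sigma_{ij}|^2\big[(\zeta_i+\zeta_j)^2+(\eta_i-\eta_j)^2\big]R_iR_j .
$$

Let $N^2=\phi^2+\delta^2$ and $\kappa^2=N^2(\omega^2+s-\Delta_1^2)\ge0$. Then $\zeta_i^2+\eta_i^2+\kappa^2=N^2/R_i$, which yields

$$
\big[(\zeta_i+\zeta_j)^2+(\eta_i-\eta_j)^2\big]R_iR_j=(\zeta_iR_i+\zeta_jR_j)^2+(\eta_iR_i-\eta_jR_j)^2+\kappa^2(R_i-R_j)^2 .
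$$

Indeed, both sides equal $N^2(R_i+R_j)+2(\zeta_i\zeta_j-\eta_i\eta_j-\kappa^2)R_iR_j$. We keep only the first square and return to real space. With $A=\zeta R_s$,

$$
{\rm Tr}\,Z^2\ge2\,{\rm Tr}\{A,\sigma\}^2=2\sum_{xy}(\sigma_x+\sigma_y)^2\|A_{xy}\|^2 , \tag{8}
$$

where $\|A_{xy}\|$ is the Frobenius norm of a $d\times d$ block.

Frustration enters at this point. The operator $A$ is a function of $\xi$, so it has the threefold symmetry. The last sum in (8) thus has the same value for all three patterns $\sigma^{(\alpha)}$. But every FCC displacement has at least one even coordinate, and so

$$
\sum_{\alpha=1}^3\big(\sigma^{(\alpha)}_x+\sigma^{(\alpha)}_y\big)^2\ge4\qquad\text{for all }x,y .
$$

Averaging over $\alpha$ gives ${\rm Tr}\,Z^2\ge\frac83{\rm Tr}\,A^2$. Inserting this in (7), we reach the basic inequality

$$
\Omega\ge F(s)-\nu\phi^2+\tfrac23\big\langle(\phi\xi+u)^2R_s^2\big\rangle . \tag{9}
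$$

Statement (i) follows by letting $\phi\to0$. By the definition of $\chi_X$, the minimum of $\Omega$ over the pair fields is $F(s_0)+(1/K-\chi_X)\phi^2$ to leading order. By (9) and strict convexity, the minimizing fields have $s\to s_0$.

If $s_0>0$, we use $F(s)\ge F(s_0)$. The last term of (9) is at least $[m/3+o(1)]\phi^2$, so $\chi_X\le1/g-m/3=\Pi-m/3$.

Above $T_c$, convexity gives $F(s)-F(0)\ge(\phi^2+2|u|)(1/g-\Pi)$. For small $\phi$, the part proportional to $|u|$ dominates the cross term in (9), which is $O(|\phi u|)$. Again $\chi_X\le\Pi-m/3$. By (3), this is (4).

The quadratic form of the free energy is diagonal in wavevector. Hence (i) also covers superpositions of the three X waves.

For (ii) we must control large fields. If $s\le s_0$, then $R_s\ge R$ and $F(s)\ge F(s_0)$. The last term of (9) is then at least $m\phi^2/3$, which is more than (5) requires.

For $s>s_0$, put $y=(s-s_0)R$ and $G(y)=y-\ln(1+y)$. Then

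$$
F(s)-F(s_0)=(s-s_0)(1/g-\Pi)+\langle G(y)\rangle\ \ge\ \phi^2(1/g-\Pi)+\langle G(y)\rangle . \tag{10}
$$

The last step holds because either $\Pi=1/g$ or $s_0=0$. Define

$$
z=(\phi\xi+u)R_s,\qquad z'=(\phi\xi+us_0/s)R .
$$

We claim that, for every frequency and every eigenvalue of $\xi$,

$$
\tfrac6{13}z'^2-\tfrac23z^2\le G(y). \tag{11}
$$

By (3), $2\langle z'^2\rangle\ge m\phi^2$ in both phases. Equations (9)–(11) then give

$$
f-f_0\ge\phi^2\big(1/K-\Pi+\tfrac3{13}m\big),
$$

which is (5).

To prove (11), set $r=s_0R$, $\theta=\phi^2/s$, $v=u/s$ and $w=\phi\xi R$. We have $0\le r<1$, $0\le\theta\le1$ and $|v|\le(1-\theta)/2$. Since $sR=r+y$ and $\xi^2R\le1-r$,

$$
w^2\le\theta(r+y)(1-r),\qquad z'=w+vr,\qquad z'-z=\frac y{1+y}\,[w-v(1-r)] .
$$

Let $B=(1+y)/2$ for $y\le1$ and $B=\sqrt y$ for $y\ge1$. Then both $|w|+|v|r$ and $|w|+|v|(1-r)$ are at most $B$. For $y\le1$, this follows respectively from

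$$
2|w|\le\theta(r+y)+1-r\qquad\text{and}\qquad 2|w|\le r+y+\theta(1-r).
$$

For $y\ge1$ we have $(r+y)(1-r)\le y$, and both quantities are at most $\sqrt{\theta y}+(1-\theta)/2\le\sqrt y$. Therefore

$$
|z'|\le B,\qquad |z'-z|\le D\equiv\frac{yB}{1+y}.
$$

We also use the standard bound $G(y)\ge3y^2/(6+4y)$. The difference of its two sides vanishes at $y=0$ and has derivative $y^3/[(1+y)(3+2y)^2]\ge0$.

For $y\le\frac12$, the left side of (11) equals

$$
\tfrac32(z'-z)^2-\tfrac{13}6\big(z-\tfrac9{13}z'\big)^2\le\tfrac32D^2=\tfrac38y^2\le G(y).
$$

For $y\ge\frac12$, it is at most $\frac6{13}z'^2-\frac23[\max(|z'|-D,0)]^2$. This increases with $|z'|$ up to $13D/4$, while $B\le3D$. It is therefore at most

$$
h(y)=B^2\Big[\frac6{13}-\frac2{3(1+y)^2}\Big].
$$

On $[\frac12,1]$, the derivative of $G-h$ is $(7y-3y^2-3)/[13(1+y)]$. The minimum of $G-h$ lies at $y_*=(7-\sqrt{13})/6$ and equals

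$$
\tfrac12y_*+\tfrac16-\ln(1+y_*)>0.4495-0.4484>0 .
$$

For $y\ge1$,

$$
\frac{3y^2}{6+4y}-h(y)=\frac{y\,(45y^3-18y^2-67y+48)}{39(6+4y)(1+y)^2}.
$$

The cubic equals $8$ at $y=1$ and increases thereafter. This proves (11), and with it (ii).

For (iii), take three orbitals with dispersions

$$
\epsilon_1=-4t\cos k_2\cos k_3,\qquad \epsilon_2=-4t\cos k_3\cos k_1,\qquad \epsilon_3=-4t\cos k_1\cos k_2 .
$$

The spectrum is symmetric, so half filling corresponds to $\mu=0$, and $b=0$ in (3). The operator $\sigma$ anticommutes with $\epsilon_1$ and $\epsilon_2$ and commutes with $\epsilon_3$. Choose $\delta=\Delta_2=0$, with $\Delta_1^2=s_0-\phi^2$ below $T_c$ and $\Delta_1=0$ above it. Then $Y=2\phi\xi\sigma$ on the third orbital and $Y=0$ on the other two. The equality in (7) gives

$$
\Omega=F(s_0)+(1/K-\Pi+m/3)\phi^2+O(\phi^4).
$$

Thus $\chi_X\ge\Pi-m/3$, which proves (iii). The spectrum of $\xi+\phi\sigma$ is also symmetric, so these trial states have density one. Below $T_c$, the uniform state of this band is therefore unstable as soon as $K>3g/(2+\lambda)$.

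So far $V$ has been arbitrary. We now take the screened Coulomb form $V(r)=v_0(a/r)e^{-r/\ell}$, where $a$ is the neighbor distance. The Thomas–Fermi length obeys $(a/\ell)^2=4\pi\sqrt2\,v_0\,\mathcal C$, where $\mathcal C$ is the compressibility. The product $V_X\mathcal C$ then depends only on $\ell/a$. Sarker [5] evaluated its maximum $c$ numerically and found

$$
V_X\,\mathcal C\le c,\qquad c\approx0.084 . \tag{12}
$$

In his notation this is the bound $2V_{\bf Q}/W_{\rm eff}<0.084$, and it is our only numerical input. For $d>1$ the couplings in (1) include a factor $d$, which cancels in the product because $n$ is counted per orbital.

The electrons that screen also feel the on-site attraction. Their response to the local electrostatic potential is $\mathcal C=2\chi_0/(1-U\chi_0)$. For $g=U$, Eq. (12) becomes

$$
K/U\le1+c(1-\lambda)/\lambda .
$$

On comparing this with (i) and (ii), a factor $1-\lambda$ cancels. There is **no CDW instability at X** when

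$$
\lambda>\frac{2c}{1-c}, \tag{13}
$$

which holds for $\lambda>0.184$. There is **no two-sublattice CDW as low in free energy as the uniform state** when

$$
\lambda>\frac{10c}{3(1-c)}, \tag{14}
$$

which holds for $\lambda>0.306$. Neither condition involves the dielectric constant or any other feature of the band. By (iii), the threshold (13) cannot be lowered: when the screening length maximizes (12), the three-orbital superconductor is unstable at every smaller $\lambda$.

How do these thresholds compare with the materials? From the transition temperatures, Ref. [5] estimates $\lambda\approx0.245$ for Rb$_3$C$_{60}$ and $\lambda\approx0.32$–$0.34$ for the hole-doped case. The first value satisfies (13), with no need for a computed Lindhard function. The second satisfies both (13) and (14). For $g=U$ the mixed state proposed there is thus excluded, and a further increase of $\lambda$ cannot restore it.

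The absence of an instability in that case does not depend on the enhancement of $\mathcal C$. With the unenhanced value $\mathcal C=2\chi_0$, which corresponds to the choice in Ref. [5], statement (i) applies whenever $\lambda^2-(1-c)\lambda+2c<0$. This includes $0.26\le\lambda\le0.66$. For example, with $\rho=1/W$ and $U=0.33W$, screening gives $K\le0.414W$. This exceeds the threshold $0.375W$ of the unpaired metal, but an instability actually requires $K>0.424W$.

The repulsion can also weaken the pairing, so that $g<U$. With the enhanced $\mathcal C$, Eq. (12) reads $K\le(1-c)U+c/\chi_0$. An instability then requires

$$
(1-c)\,\frac Ug\ge\frac3{2+\lambda}-\frac c\lambda .
$$

At $\lambda=0.33$, $U$ would have to exceed $g$ by more than 12 percent.

A mixed state does exist at weak coupling. Take the three-orbital band at $T=0$ and half filling, in infinite volume, with

$$
3g/(2+\lambda)<K<8t . \tag{15}
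$$

The lowest two-sublattice state has $n_1\ne0$, because some state lies below $f_0$ and, by (5), none with $n_1=0$ does. Suppose it were unpaired. Since $|n_1|\le1$, its potential obeys $|\phi|\le K/2<4t$. The bands $\epsilon_3\pm\phi$ then have a positive density of states at zero energy. By the Cooper logarithm, a small uniform pair field lowers $\Omega$, and it keeps the density at one. This contradicts minimality, so the state has both orders.

The window (15) is compatible with screening. The density of states of this band diverges logarithmically at its center, so $\lambda\to0$ and $\chi_0\to\infty$ as $g=U\to0$. At the maximum of (12), both inequalities in (15) hold for all small $U$.

The results have definite limits. They are exact statements about the functional (1), which omits fluctuations and the exchange terms of $V$. The bound (5) covers two-sublattice states only, and we do not claim that its constant $3/13$ is optimal. Like Ref. [5], we treat ordering at X. No band-independent margin exists at the L or W points, because a band with hopping only along $(\pm2,0,0)$ and its rotations, or only along $(\pm2,\pm2,\pm2)$, is perfectly nested there. Those wavevectors must be examined band by band.

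In conclusion, the geometry of the FCC lattice ties the charge susceptibility at X to the pair susceptibility through a sharp inequality valid for every cubic band. A CDW instability requires a coupling $U+2V_X$ of at least $3g/(2+\lambda)$. For $g=U$, a metallically screened repulsion cannot supply this once $\lambda$ exceeds $0.184$, and above $0.306$ it cannot produce the alternating-plane state by a first-order transition either.
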